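\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\sc Proof. }}{\hfill\rule{2.5mm}{3mm}\medskip}

\begin{document}

\begin{center}
{\bf\large LARGE BONDS IN 3-CONNECTED GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ding, Dziobiak and Wu proved that a $3$-connected graph of order $n$
has a bond of size $\Omega(\sqrt{\log n})$, and conjectured that it has
one of polynomial size, with exponent $\log_3 2$.
We show that the growth is indeed polynomial. More precisely, every
$3$-connected graph with $n$ vertices and $m$ edges has a bond with at
least $\frac12\sqrt{m-n+2}$ edges, and hence with more than $\sqrt{n/8}$ edges.
The best exponent thus lies between $1/2$ and $\log_3 2$; its exact value
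remains open.
\end{abstract}

\section{Introductory remarks}
\label{sec:intro}

In 1963, Moon and Moser \cite{MM} constructed $3$-connected planar graphs
of order $n$ whose cycles all have length $O(n^{\log_3 2})$.
Almost thirty years later Jackson and Wormald \cite{JW} obtained a
polynomial lower bound for the longest cycle in such a graph.
Gao and Yu \cite{GY} raised the exponent to $0.4$, and Chen and Yu \cite{CY}
to the optimal value $\log_3 2$.
Nothing of this kind holds without planarity, as $K_{3,n}$ shows.

The dual question, however, makes sense for all graphs.
A {\em bond} of a connected graph is the set of edges between the two parts
of a partition of its vertices into two connected sets.
The cycles of a plane graph are the bonds of its dual.
By a theorem of Oporowski, Oxley and Thomas \cite{OOT}, the size of a
largest bond of a $3$-connected graph tends to infinity with its order $n$.
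Ding, Dziobiak and Wu \cite{DDW} proved the lower bound
$\frac{2}{17}\sqrt{\log n}$, and conjectured (see \cite{Fl}) that the correct
bound is $\Omega(n^{\log_3 2})$.
The conjecture holds for planar graphs by \cite{CY}, and it has been checked for
several special families \cite{Fl}; see \cite{Du} for the algorithmic side of
the problem. As far as we know, the bound of \cite{DDW} has remained the best
one in general, and it has been open whether any positive power of $n$ is a
lower bound.

In this article we answer the latter question. All graphs are finite and
simple, and for a graph $X$ we write
\[
\phi(X)=|E(X)|-|V(X)|+2 .
\]
A bond of $X$ has at most $\phi(X)$ edges, with equality exactly when both of
its sides induce trees.

\begin{theorem}
\label{the:main}
Let $X$ be a $3$-connected graph of order $n$. Then $X$ has a bond with at
least $\frac12\sqrt{\phi(X)}>\sqrt{n/8}$ edges. Moreover, every edge of $X$
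lies in a bond with more than $\sqrt{\phi(X)/8}$ edges.
\end{theorem}

We stress that the conjecture in its sharp form is not proved here:
we obtain the exponent $1/2$, while $\log_3 2\approx 0.63$.
The connectivity assumption cannot be lowered, since all bonds of a cycle have
two edges.

Our method bears some resemblance to that of Glover and Maru\v si\v c \cite{GM}.
They produce a long cycle in a Cayley map as the boundary of a tree of faces,
and they find this tree by splitting the vertices of a highly connected dual
graph into two sets, using results of Jaeger \cite{Ja} and of Payan and
Sakarovitch \cite{PS}. To control the splitting at a chosen edge, they remove
its ends, suppress the resulting vertices of valency $2$, split the smaller
graph, and then restore what was removed \cite[Proposition~3.5]{GM}.
We also look for a connected set with a long boundary, but its complement has to
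be connected too, so the theorem of \cite{PS} does not apply.
Instead we iterate a reduction in which the condition at the
chosen edge is handed on to an edge of the smaller graph.

Three ideas come from earlier work. Induction on the parts cut off by
small separators, with a concave function of their sizes, is used in
\cite{BS,JW,CY}. The skeleton in Section~\ref{sec:lobes} is a node of Tutte's
decomposition of a $2$-connected graph \cite{Tu}. And bounding the size of a
graph by a product of two extremal parameters is in the spirit of
\cite{Wu,LO}, where the parameters are the sizes of a largest cycle and a
largest bond. The proof below uses only Menger's theorem and elementary facts
about blocks.

Section~\ref{sec:ex} illustrates the method. In Section~\ref{sec:lobes} we
analyze what happens when a vertex is deleted from a $3$-connected graph, and
how bonds of the reduced graph are lifted back. Theorem~\ref{the:main} is
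proved in Section~\ref{sec:proof}.

\section{The method illustrated}
\label{sec:ex}

We think of a bond as a red--blue colouring of the vertices in which both
colour classes are connected. An edge is {\em cut} if its ends have different
colours. The examples below serve only as motivation.

\begin{example}
{\rm Two adjacent hexagons of the truncated tetrahedron form a tree of faces in
the sense of \cite{GM}, bounded by a cycle of length $10$. In the dual graph they
are two adjacent vertices of valency $6$. Colouring these blue and all other
vertices red gives a bond of size $10$.}
\end{example}

\begin{example}
\label{ex:pass}
{\rm Let $e=pq$ be an edge of a cubic graph. Delete $e$ and suppress $p$ and $q$.
Suppose that a bond of the smaller graph contains the edge on which $q$ lay.
Give $p$ the colour of one of its two other neighbours, and give $q$ the
opposite colour. Since $q$ has neighbours of both colours, both classes stay
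connected. The new bond contains $e$ and has one more edge than the old one.
For instance, $K_{3,3}$ reduces to $K_4$, and a bond of size $4$ in $K_4$
lifts to a bond of size $5=\phi(K_{3,3})$.}
\end{example}

\begin{example}
\label{ex:wheel}
{\rm Deleting the hub of a wheel destroys almost all of the graph, and a step
like that of Example~\ref{ex:pass} cannot pay for the loss. But in this case the
hub alone is one side of a large bond.}
\end{example}

These are the two strategies that we combine. Each deletion cuts off some parts
attached at three vertices. Say that the $i$th deletion cuts off parts which can
contribute $s_{i1},s_{i2},\dots$ cut edges. Handing on the chosen edge collects
the best part from every step. Stopping at one step, as in
Example~\ref{ex:wheel}, collects all the parts from that step. Now
\[
\Big(\sum_i\max_j s_{ij}\Big)\Big(\max_i\sum_j s_{ij}\Big)\ \ge\ \sum_{i,j}s_{ij}^2 ,
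\]
and this is the source of the exponent $1/2$.

\section{Lobes and skeletons}
\label{sec:lobes}

Throughout this section $X$ is a $3$-connected graph with a distinguished edge
$f=xy$. A {\em colouring} of $(X,f)$ makes each vertex red or blue so that
\begin{itemize}
\item $x$ and $y$ are red, and the red set is connected in $X-f$;
\item the blue set is nonempty and connected.
\end{itemize}
Its cut edges form a bond of $X$, and their number is the {\em size} of the
colouring. For any $z\ne x,y$, making $z$ the only blue vertex gives a
colouring, because $X-z$ is $2$-connected.

For an edge $e\ne f$ we define two parameters. Let $\mu=\mu(X,f,e)$ be the largest
number of cut edges {\em other than $e$} in a colouring that cuts $e$.
Let $\beta=\beta(X,f,e)$ be the largest size of a colouring in which at least
one end of $e$ is blue. Clearly $\mu\ge2$ and $\beta\ge\mu+1$.

\begin{proposition}
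\label{pro:half}
We have $\beta\le2\mu$.
\end{proposition}

\begin{proof}
Take a colouring of size $\beta$ in which an end of $e=ab$ is blue. If it cuts
$e$, then $\mu\ge\beta-1\ge\beta/2$. Otherwise $a$ and $b$ are both blue. By
Menger's theorem there are two disjoint paths from $\{a,b\}$ to the red set,
blue except for their last vertices. Extend their blue parts to a partition of
the blue set into two connected sets, one containing $a$ and the other $b$.
Each of the two has a red neighbour. Recolour red the one that sends fewer edges
to the red set. The resulting colouring cuts $e$ and at least $\beta/2$ other
edges.
\end{proof}

For $P\subseteq V(X)$ let $N(P)$ be the set of vertices outside $P$ with a
neighbour in $P$. An edge {\em meets} $P$ if it has an end in $P$.
We call a nonempty set $P$ a {\em lobe} if $|N(P)|=3$.
By $3$-connectivity, if $P$ is nonempty and $N(P)$ is contained in a $3$-set
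$S$ disjoint from $P$, then $N(P)=S$. In particular, every component of a lobe
$P$ is adjacent to all three vertices of $N(P)$.

Let $X_P$ consist of the edges meeting the lobe $P$ together with a triangle on
$N(P)$. This graph is $3$-connected, since after the deletion of any two vertices
each remaining vertex of $P$ still has a path to $N(P)$. Put
\[
\omega(P)=|\{\mbox{edges meeting }P\}|-|P|,\qquad\mbox{so that}\qquad
\phi(X_P)=\omega(P)+2 .
\]

Suppose that the vertices of $N(P)$ have been coloured, not all alike. Call the
vertex whose colour differs from the other two the {\em odd} vertex.
A {\em filling} of $P$ extends this colouring to $P$ so that each colour class of
$P\cup N(P)$ is connected by edges meeting $P$. Its {\em value} is the number of
cut edges meeting $P$. Up to exchanging the colours, the fillings with odd vertex
$z$ are the colourings of $(X_P,f_z)$ in which $z$ is blue, where $f_z$ is the
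edge of the triangle opposite to $z$. Hence fillings exist.

Let $\sigma(P)$ be the largest integer such that each of the three choices of the
odd vertex admits a filling of value at least $\sigma(P)$.
Then $\sigma(P)\ge1$. To {\em fill} $P$ will mean to choose a filling of value at
least $\sigma(P)$.

Now fix a vertex $z\ne x,y$ and let $H=X-z$. As $H$ is $2$-connected, the blocks
of $H-f$ form a chain $F_1,\dots,F_k$ from $x$ to $y$. Let $x_0=x$ and $x_k=y$,
and let $x_i$ be the common vertex of $F_i$ and $F_{i+1}$. We call
$\{x_0,\dots,x_k\}$ the {\em spine}, and the components of $H$ minus the spine
the {\em pieces}. A piece $Q$ lies in a $2$-connected block $F_i$ and is a lobe
with $N(Q)=\{z,x_{i-1},x_i\}$. Let $r_0$ be the number of edges from $z$ to the
spine.

\begin{proposition}
\label{pro:spine}
We have
\begin{equation}
\label{equ:spine}
\phi(X)\le 1+r_0+\sum_Q\omega(Q),
\end{equation}
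where the sum is over all pieces. Moreover, if $z$ is made blue, the spine is
made red, and each piece is either filled or made red, then we obtain a colouring
of $(X,f)$.
\end{proposition}

\begin{proof}
Outside the pieces there are $k+2$ vertices. The edges meeting no piece are $f$,
the $r_0$ edges from $z$ to the spine, and at most $k$ edges $x_{i-1}x_i$.
This gives (\ref{equ:spine}). Each block either is a single edge or contains a
piece, so consecutive spine vertices are joined by red paths in $X-f$.
Every other red vertex is joined in red to the spine, and every blue vertex is
joined in blue to $z$.
\end{proof}

We next reduce a single piece $Q$. Let it lie in the block $F$, and write
$N(Q)=\{z,x',y'\}$ and $f'=x'y'$. The graph $J=X_Q-z$ is $2$-connected and
contains $f'$.

\begin{proposition}
\label{pro:skeleton}
There are pairwise disjoint, pairwise nonadjacent lobes
$P_1,\dots,P_\ell\subsetneq Q$, where $\ell\ge0$, with the following properties.
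\begin{itemize}
\item[(i)] $N(P_j)=\{z,u_j,v_j\}$, where the pairs $\{u_j,v_j\}$ are distinct and
differ from $\{x',y'\}$.
\item[(ii)] The graph $Y$ obtained from $J$ by deleting all the $P_j$ and adding
the missing edges $u_jv_j$ is $3$-connected or a triangle. If it is a triangle,
then $F$ contains the edge $x'y'$ or a second piece.
\item[(iii)] If $r$ is the number of edges from $z$ to
$Q\setminus(P_1\cup\dots\cup P_\ell)$, then
\begin{equation}
\label{equ:skeleton}
\omega(Q)\le\phi(Y)-1+r+\sum_j\omega(P_j).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $J-f'$ has a cut vertex $w$. Then $w\in Q$, and $J-f'-w$ has
exactly two components, one containing $x'$ and the other $y'$. Remove $x'$ and
$y'$ from them, and take the nonempty remainders as the $P_j$. Then $Y$ is the
triangle $x'y'w$. Since $F$ is $2$-connected, it differs from $J-f'$, and so it
contains the edge $x'y'$ or a second piece.

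Suppose now that $J-f'$ is $2$-connected. Every nonempty subset of $Q$ has at
least two neighbours in $J$. As $Q$ is connected, only $Q$ itself has the
neighbourhood $\{x',y'\}$. Call a nonempty proper subset of $Q$ {\em thin} if it
has exactly two neighbours in $J$.

We claim that if two thin sets $P$ and $P'$ intersect or are adjacent, then
$P\cup P'$ is thin. If they intersect, then
$|N_J(P\cap P')|+|N_J(P\cup P')|\le4$. If they are disjoint and adjacent, then each
contains a neighbour of the other. In both cases $|N_J(P\cup P')|=2$.
Suppose that $P\cup P'=Q$. Neither set is adjacent to both $x'$ and $y'$, so we may
assume that $x'$ is adjacent to $P$ and not to $P'$. Then the second neighbour of
$P$ separates $x'$ from $y'$ in $J-f'$, a contradiction. This proves the claim.

The union of two thin sets with the same neighbourhood is thin as well.
So the maximal thin sets are pairwise disjoint and nonadjacent, and they
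satisfy (i). We take them as the $P_j$.

The graph $Y$ has a vertex in $Q$, because $Q$ is connected. It has a second one,
as otherwise the first would separate $x'$ from $y'$ in $J-f'$.
Suppose that $Y-S$ is disconnected, where $|S|\le2$. Some component $C$ of $Y-S$
avoids the adjacent vertices $x'$ and $y'$. Let $P$ be the union of $C$ and all
the $P_j$ adjacent to $C$. Then $N_J(P)\subseteq S$. If $P=Q$, then
$S=\{x',y'\}$ and $C=Y-S$, which is false. So $P$ is thin. But it lies in no
maximal thin set, a contradiction. Hence $Y$ is $3$-connected.

Finally, apart from the edges meeting some $P_j$ and the $r$ edges at $z$, at most
$|E(Y)|-1$ edges meet $Q$. Exactly $|V(Y)|-2$ vertices of $Q$ lie in no $P_j$.
This gives (\ref{equ:skeleton}).
\end{proof}

We call the $P_j$ the {\em flaps} and $Y$ the {\em skeleton} of $Q$.
Assume that $z$ has at least two neighbours in $Q$. We choose the edge $e'$ to
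which the condition of being cut will be handed on.
\begin{itemize}
\item If $\ell\ge1$, number the flaps so that $\sigma(P_1)$ is largest, and put
$Y'=Y$, $e'=u_1v_1$ and $s=\sigma(P_1)$.
\item If $\ell=0$, then $|Q|\ge2$ and so $Y$ is $3$-connected. Choose distinct
neighbours $p,q\in Q$ of $z$. Put $e'=pq$ and $s=1$, and let $Y'$ be $Y$ with the
edge $e'$ added if it is missing.
\end{itemize}
Let
\[
\mu'=\mu(Y',f',e'),\qquad \beta'=\beta(Y',f',e'),\qquad t=r+\sum_j\sigma(P_j).
\]
If $Y'$ is the triangle $x'y'w$, we agree that its only colouring has $w$ blue.
Then $\mu'=1$ and $\beta'=2$, and therefore $\phi(Y')\le4\mu'\beta'$.

\begin{proposition}
\label{pro:lift}
With this notation the following hold.
\begin{itemize}
\item[(i)] There is a colouring of $(X,f)$ in which $z$ is blue, the spine is red,
all pieces other than $Q$ are filled, and at least $\max\{\beta',\mu'+s,t\}$ cut
edges meet $Q$.
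\item[(ii)] Let $e=zb$ be an edge with $b\in Q$, and let $\mu=\mu(X,f,e)$.
If $\ell\ge1$, then $\mu\ge\mu'+s$, provided that $b\notin P_1$ or that $b$ is the
only neighbour of $z$ in $P_1$. If $\ell=0$, then $\mu\ge\mu'$, and
$\mu\ge\mu'+s$ provided that $b\ne p,q$.
\end{itemize}
\end{proposition}

\begin{proof}
Given a colouring of $(Y',f')$, extend it to $H$ by making everything outside $Q$
red and giving each flap $P_j$ the colour of $u_j$ or of $v_j$. If $u_j$ and $v_j$
have the same colour, the flap joins them. Otherwise some cut edge of $H$ meets
the flap. So each flap does the work of the edge $u_jv_j$.
The vertices $x'$ and $y'$ are joined by a red path avoiding $f$. This path comes
from $Y'-f'$ or, when $Y'$ is a triangle, from
Proposition~\ref{pro:skeleton}(ii). It may be rerouted through a filling if the
other pieces are filled.

(i) Make $z$ blue and fill the other pieces. We treat $Q$ in three ways.

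First, start from a colouring of $(Y',f')$ that attains $\beta'$. If $\ell\ge1$,
give $P_1$ the colour of a blue end of $e'$, which joins $z$ to the blue set.
If $\ell=0$, then $z$ has a blue neighbour, and the path $pzq$ does the work of
$e'$. At least $\beta'$ cut edges meet $Q$.

Second, start from a colouring that attains $\mu'$. It cuts $e'$. If $\ell\ge1$,
then $P_1$ is not needed for connectivity and $N(P_1)$ has both colours, so we may
fill $P_1$. This joins $z$ to the blue set and gives $s$ cut edges in addition to
the $\mu'$ others. If $\ell=0$, then $z$ has a blue neighbour and one of $zp$, $zq$
is cut. Either way at least $\mu'+s$ cut edges meet $Q$.

Third, make all of $Y$ red and fill every flap. At least $t$ cut edges meet $Q$.

(ii) Extend a colouring that attains $\mu'$ to $H$, as at the start of the proof.
If $\ell=0$, give $z$ the colour opposite to that of $b$. It has a neighbour of its
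own colour among $p$ and $q$, so this is a colouring that cuts $e$. One of $zp$,
$zq$ is cut, and this edge differs from $e$ if $b\ne p,q$.
If $\ell\ge1$ and $b\notin P_1$, give $z$ the colour opposite to that of $b$, and
then fill $P_1$.

Finally, let $b$ be the only neighbour of $z$ in $P_1$. Give $z$ the colour of one
of its neighbours outside $P_1$, and fill $P_1$ {\em as if $z$ had the opposite
colour}. In that filling $z$ shares its colour with $u_1$ or $v_1$, so it is a
pendant vertex of its class, attached to $b$. The class stays connected without
$z$, and $e$ is not among the cut edges of the filling. With the true colour of $z$
the edge $e$ is cut, and so are at least $\mu'+s$ other edges.
\end{proof}

One case is missing from Proposition~\ref{pro:lift}(ii). The next result shows
that if it occurs at both ends of $e$, then there is a lobe which every colouring
that cuts $e$ can use.

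\begin{proposition}
\label{pro:cross}
Let $zb$ be an edge with $z,b\notin\{x,y\}$. Suppose that a flap $P$ arising from
the deletion of $z$ contains $b$ and another neighbour of $z$, and that a flap
$P'$ arising from the deletion of $b$ contains $z$ and another neighbour of $b$.
Then $K=P\cap P'$ is a lobe with $z,b\in N(K)$ and $x,y\notin K$.
\end{proposition}

\begin{proof}
Neither flap contains $x$ or $y$. By Proposition~\ref{pro:skeleton}(i), neither is
adjacent to both $x$ and $y$.

We first show that $|N(P\cup P')|\ge3$. If not, then $3$-connectivity gives
$V(X)=P\cup P'\cup\{x,y\}$. Each of $x,y$ is then adjacent to exactly one of the two
flaps, and we may assume that all neighbours of $x$ other than $y$ lie in $P$.
Let $F$, $x'$ and $y'$ belong to the piece that contains $P$. Then we may take
$x'=x$, and $N(P)=\{z,x,v\}$ with $v\ne y'$. Now $v$ separates $P\cup\{x\}$ from
$y'$ in the $2$-connected graph $F$, a contradiction.

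Put $S=N(P)$, $S'=N(P')$ and
\[
I=(S\cap P')\cup(S\cap S')\cup(S'\cap P).
\]
Then $|I|+|N(P\cup P')|=|S|+|S'|=6$, so $|I|\le3$. Note that $z\in S\cap P'$ and
$b\in S'\cap P$. If $P$ and $P'$ were disjoint, the second neighbour of $z$ in $P$
would lie in $S'\cap P$, and the second neighbour of $b$ in $P'$ would lie in
$S\cap P'$. This would give $|I|\ge4$. Hence $K$ is nonempty.
Since $N(K)\subseteq I$ and the four vertices $x,y,z,b$ lie outside $K$,
$3$-connectivity gives $|N(K)|=3$ and $N(K)=I$.
\end{proof}

\section{Proving Theorem~\ref{the:main}}
\label{sec:proof}

We prove two inequalities together.

\begin{proposition}
\label{pro:both}
\begin{itemize}
\item[(a)] Every lobe $P$ of a $3$-connected graph satisfies
$\omega(P)+2\le4\sigma(P)^2$.
\item[(b)] If $X$ is $3$-connected and $e,f$ are distinct edges of $X$, then
$\phi(X)\le4\,\mu(X,f,e)\,\beta(X,f,e)$.
\end{itemize}
\end{proposition}

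\begin{proof}
We use induction on $n\ge4$. For each $n$ we first prove (a) for lobes with
$|P|+3=n$, and then (b) for graphs of order $n$.

We shall repeatedly use one consequence of (a). Suppose that we have $c$ edges and
some lobes $L$ that satisfy (a), with $\sigma(L)\le M$ for each of them, where
$M\ge1$. Then
\begin{equation}
\label{equ:units}
c+\sum_L\omega(L)\ \le\ 4M\Big(c+\sum_L\sigma(L)\Big)-2\nu,
\end{equation}
where $\nu$ is $c$ plus the number of lobes.

\medskip\noindent{\bf Proof of (a).}
Write $\sigma=\sigma(P)$ and $N(P)=\{x,y,z\}$, where $z$ is a choice of odd vertex
for which the best filling has value exactly $\sigma$. We work in $X=X_P$ with
$f=xy$. Thus $\phi(X)=\omega(P)+2$, and in every colouring with $z$ blue at most
$\sigma$ cut edges meet $P$.

Suppose that $z$ has only one neighbour $q$ in $P$. If $P=\{q\}$, then
$\omega(P)=2$ and we are done. Otherwise $P^\circ=P\setminus\{q\}$ is a lobe with
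neighbourhood $\{x,y,q\}$. Let $j$ be the number of edges from $q$ to $\{x,y\}$.
Then $\omega(P)=\omega(P^\circ)+j$. Making $z$ and $q$ blue and filling $P^\circ$
shows that $\sigma\ge\sigma(P^\circ)+j$. So (a) follows by induction.

Suppose then that $z$ has at least two neighbours in $P$. Form the spine and the
pieces at $z$. Let $c=r_0-2$ be the number of edges from $z$ to spine vertices in
$P$, and let $\nu$ be $c$ plus the number of pieces.
Proposition~\ref{pro:spine} gives
\[
\phi(X)\le3+c+\sum_Q\omega(Q)\qquad\mbox{and}\qquad \sigma\ge c+\sum_Q\sigma(Q).
\]
If $\nu\ge2$, then every piece is smaller than $P$, and (\ref{equ:units}) with
$M=\sigma$ gives $\phi(X)\le4\sigma^2$.

Otherwise $c=0$ and there is a single piece $Q$, in which $z$ has at least two
neighbours. The flaps of $Q$ are smaller than $P$, and $Y'$ has fewer than $n$
vertices. By (\ref{equ:skeleton}), by (\ref{equ:units}) with $M=s$, and by
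induction,
\[
\phi(X)\le3+\omega(Q)\le\phi(Y')+2+r+\sum_j\omega(P_j)\le4\mu'\beta'+4st .
\]
By Proposition~\ref{pro:lift}(i), each of $\beta'$, $t$ and $\mu'+s$ is at most
$\sigma$. Hence $\phi(X)\le4(\mu'+s)\sigma\le4\sigma^2$.

\medskip\noindent{\bf Proof of (b).}
All lobes of $X$ now satisfy (a). Write $f=xy$ and $e=zb$ with $z\ne x,y$, and let
$\mu$ and $\beta$ be the two parameters. Form the spine and the pieces at $z$.
By Proposition~\ref{pro:spine},
\begin{equation}
\label{equ:star}
\beta\ge r_0+\sum_Q\sigma(Q).
\end{equation}
If every piece has $\sigma(Q)\le\mu$, then (\ref{equ:spine}), (\ref{equ:star}) and
(\ref{equ:units}) with $M=\mu$ give $\phi(X)\le4\mu\beta$. So let $Q$ be a piece
with $\sigma(Q)$ largest, and assume that $\sigma(Q)>\mu$.

We claim that $b\in Q$ and that $z$ has at least two neighbours in $Q$. Make $z$
blue, fill $Q$, and make everything else red. If $b\notin Q$, this colouring cuts
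$e$ and at least $\sigma(Q)$ other edges, which is impossible. Suppose that $b$ is
the only neighbour of $z$ in $Q$. As $\sigma(Q)>1$, the vertex $b$ is blue, and $z$
is a pendant vertex of the blue set. Since $z$ has a red neighbour outside $Q$, we
may recolour $z$ red. Again $e$ and at least $\sigma(Q)$ other edges are cut. This
proves the claim.

By (\ref{equ:star}) and Proposition~\ref{pro:half}, every piece $Q'\ne Q$ has
$\sigma(Q')\le\beta/2\le\mu$. Put
\[
\gamma=r_0+\sum_{Q'\ne Q}\sigma(Q'),\qquad \Omega=r_0+\sum_{Q'\ne Q}\omega(Q').
\]
By (\ref{equ:units}) we have $\Omega\le4\mu\gamma$, and $\Omega\le4\mu\gamma-2$ if
$\gamma>0$.

Form the flaps of $Q$ and the graph $Y'$. If $\ell=0$ and $r\ge3$, choose $p$ and
$q$ different from $b$. By (\ref{equ:spine}), (\ref{equ:skeleton}) and induction,
\begin{equation}
\label{equ:total}
\phi(X)\le\Omega+4\mu'\beta'+r+\sum_j\omega(P_j),
\end{equation}
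while Proposition~\ref{pro:lift}(i) gives $\beta-\gamma\ge\max\{\beta',t\}$.
If $\mu\ge\mu'+s$, then (\ref{equ:total}) and (\ref{equ:units}) yield
\[
\phi(X)\le4\mu\gamma+4\mu'\beta'+4st
\le4\mu\gamma+4(\mu'+s)(\beta-\gamma)\le4\mu\beta .
\]
If $\ell=0$ and $r=2$, then $z$ has a neighbour outside $Q$, so $\gamma>0$.
Since $\mu\ge\mu'$ by Proposition~\ref{pro:lift}(ii), we get
\[
\phi(X)\le(4\mu\gamma-2)+4\mu'\beta'+2\le4\mu\beta .
\]

By Proposition~\ref{pro:lift}(ii), the only case left is that the flap $P_1$
contains $b$ and another neighbour of $z$. Then $b\ne x,y$, so we may repeat the
whole argument with $z$ and $b$ exchanged. Either this proves (b), or the
hypotheses of Proposition~\ref{pro:cross} hold. We may therefore assume that there
is a lobe $K$ with $N(K)=\{z,b,v\}$ and $x,y\notin K$.

Let $X_0$ be obtained from $X-K$ by adding those of the edges $zv$, $bv$ that are
missing, and let $i\in\{0,1,2\}$ be the number of added edges. The set
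$L=V(X)\setminus(K\cup N(K))$ contains $x$ or $y$, so it is a lobe and $X_0=X_L$.
Hence $X_0$ is $3$-connected, and it contains $e$ and $f$. Let $\mu_0$ and $\beta_0$
be the parameters of $(X_0,f,e)$, and write $\sigma=\sigma(K)$. By induction,
\[
\phi(X)=\phi(X_0)+\omega(K)-i\le4\mu_0\beta_0+\omega(K)-i .
\]

Every colouring of $(X_0,f)$ extends to a colouring of $(X,f)$ of at least the same
size. Indeed, if $z$ and $b$ have the same colour, give $K$ the colour of $v$.
If they do not, then exactly one of $zv$, $bv$ is cut, and we fill $K$, which
increases the size by at least $\sigma-1$. Thus $\beta\ge\beta_0$ and
$\mu\ge\mu_0+\sigma-1$, and it suffices to show that
\begin{equation}
\label{equ:last}
4(\mu-\mu_0)\beta\ge\omega(K)-i .
\end{equation}

If $\sigma\ge2$, then $\beta\ge\mu+1\ge\sigma+2$. The left side of (\ref{equ:last})
is then at least $4(\sigma-1)(\sigma+2)\ge4\sigma^2\ge\omega(K)$.

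If $\sigma=1$, then $\omega(K)\le2$, so we may assume that $i\le1$, and it is enough
to show that $\mu>\mu_0$. Take a colouring of $(X_0,f)$ that attains $\mu_0$.
If the cut edge among $zv$, $bv$ belongs to $X$, then filling $K$ gains a cut edge.
Otherwise the uncut one belongs to $X$, so $K$ is not needed for connectivity.
Give all of $K$ the colour of the odd vertex of $N(K)$. At least two edges meeting
$K$ are then cut, and they replace a single added edge. In both cases $\mu>\mu_0$,
as required.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{the:main}.}
Choose any three vertices of $X$, and let $P$ be the set of all the others. Then
$P$ is a lobe, and $\phi(X)\le\omega(P)+2$ because at most three edges do not meet
$P$. Filling $P$ partitions $V(X)$ into two connected sets with at least $\sigma(P)$
edges between them. By Proposition~\ref{pro:both}(a),
\[
\sigma(P)\ge\tfrac12\sqrt{\phi(X)} .
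\]
Since $X$ has minimum valency at least $3$, we have $\phi(X)\ge n/2+2$, so this
bound exceeds $\sqrt{n/8}$.

Finally, let $e$ be any edge and choose an edge $f\ne e$.
Propositions~\ref{pro:both}(b) and \ref{pro:half} give
$\phi(X)\le8\mu(X,f,e)^2$. As $e$ lies in a bond of size $\mu(X,f,e)+1$, the second
assertion follows.
\hfill\rule{2.5mm}{3mm}

\begin{thebibliography}{99}

\bibitem{BS} J. A. Bondy and M. Simonovits, Longest cycles in $3$-connected
$3$-regular graphs, {\em Canad. J. Math.} {\bf 32} (1980), 987--992.

\bibitem{CY} G. Chen and X. Yu, Long cycles in $3$-connected graphs,
{\em J. Combin. Theory Ser. B} {\bf 86} (2002), 80--99.

\bibitem{DDW} G. Ding, S. Dziobiak and H. Wu, Large $W_k$- or $K_{3,t}$-minors in
$3$-connected graphs, {\em J. Graph Theory} {\bf 82} (2016), 207--217.

\bibitem{Du} G. L. Duarte, D. Lokshtanov, L. L. C. Pedrosa, R. C. S. Schouery and
U. S. Souza, Computing the largest bond of a graph, in {\em Proc. IPEC 2019}.

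\bibitem{Fl} M. Flynn, {\em The largest bond in $3$-connected graphs}, thesis,
University of Mississippi, 2017.

\bibitem{GY} Z. Gao and X. Yu, Convex programming and circumference of
$3$-connected graphs of low genus, {\em J. Combin. Theory Ser. B} {\bf 69} (1997),
39--51.

\bibitem{GM} H. Glover and D. Maru\v si\v c, Hamiltonicity of cubic Cayley graphs,
{\em J. Eur. Math. Soc.} {\bf 9} (2007), 775--787; numbering as in
arXiv:math/0508647.

\bibitem{JW} B. Jackson and N. C. Wormald, Longest cycles in $3$-connected planar
graphs, {\em J. Combin. Theory Ser. B} {\bf 54} (1992), 291--321.

\bibitem{Ja} F. Jaeger, On vertex-induced forests in cubic graphs, in
{\em Proc. Fifth Southeastern Conference on Combinatorics, Graph Theory and
Computing} (1974), 501--512.

\bibitem{LO} M. Lemos and J. Oxley, A sharp bound on the size of a connected
matroid, {\em Trans. Amer. Math. Soc.} {\bf 353} (2001), 4039--4056.

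\bibitem{MM} J. W. Moon and L. Moser, Simple paths on polyhedra,
{\em Pacific J. Math.} {\bf 13} (1963), 629--631.

\bibitem{OOT} B. Oporowski, J. Oxley and R. Thomas, Typical subgraphs of $3$- and
$4$-connected graphs, {\em J. Combin. Theory Ser. B} {\bf 57} (1993), 239--257.

\bibitem{PS} C. Payan and M. Sakarovitch, Ensembles cycliquement stables et graphes
cubiques, {\em Cahiers Centre \'Etudes Rech. Op\'er.} {\bf 17} (1975), 319--343.

\bibitem{Tu} W. T. Tutte, {\em Connectivity in Graphs}, University of Toronto
Press, 1966.

\bibitem{Wu} P.-L. Wu, An upper bound on the number of edges of a $2$-connected
graph, {\em Combin. Probab. Comput.} {\bf 6} (1997), 107--113.

\end{thebibliography}

\end{document}
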